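\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sign}{sign}

\title{Sturm global attractors of $x$-independent equations:\\ Design of Neumann meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Sturm permutations, and hence the global attractors, of the scalar parabolic equation
$$u_t=u_{xx}+f(u,u_x)$$
on the unit interval with Neumann boundary conditions. The nonlinearity is dissipative and independent of $x$, and equilibria are hyperbolic. Earlier characterizations either allow dependence on $x$, or require $f$ to be even in $u_x$.

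Two explicit conditions on the shooting meander are necessary and sufficient. The first is a parity rule for the Morse indices of neighboring equilibria. The second excludes certain common intervals of the two boundary orders, which we call traps. It holds automatically for attractors of dimension at most three, but not in dimension four.

We design $f$ by realizing the upper and the lower half of the meander by two different Hamiltonian pendulums, which we then glue along the axis.
\end{abstract}

\section{Introduction}\label{sec1}

We study the global attractors of
\begin{equation}\label{pde}
u_t=u_{xx}+f(u,u_x),\qquad 0<x<1,\qquad u_x=0\ \text{ at }x=0,1.
\end{equation}
The nonlinearity $f=f(u,p)\in C^2$ is \emph{dissipative}: $uf(u,0)<0$ for large $|u|$, and $f$ grows subquadratically in $p$, uniformly for bounded $u$. Equilibria are the orbit segments of
\begin{equation}\label{ode}
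u'=p,\qquad p'=-f(u,p)
\end{equation}
which have duration one, and begin and end on the axis $p=0$. We assume all equilibria to be hyperbolic. They form a finite set $\cE$ of odd cardinality $N$. We write $i(v)$ for the Morse index, and call $v$ a \emph{sink} if $i(v)=0$.

Let us recall the theory for the larger class $f=f(x,u,u_x)$. The \emph{boundary orders} $h_0,h_1:\{1,\dots,N\}\to\cE$ list the equilibria by increasing value at $x=0$ and at $x=1$. The \emph{Sturm permutation} of Fusco and Rocha \cite{FuRo} is $\sigma_f=h_0^{-1}\circ h_1$. It determines the heteroclinic connections \cite{FR96}, and the global attractor up to $C^0$ orbit equivalence \cite{FR00}.

We draw the elements of $\cE$ as \emph{vertices} on a horizontal axis, in the order $h_1$, and write $v<w$ for this order. Vertices which are consecutive in $h_1$ are joined by a \emph{segment} of the axis. The vertices $h_0(j)$ and $h_0(j+1)$ are joined by an \emph{upper arc} for odd $j$, and by a \emph{lower arc} for even $j$. Starting from $i(h_0(1))=0$, define Morse numbers by
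\begin{equation}\label{morse}
i(\text{right end})-i(\text{left end})=
\begin{cases}+1&\text{on upper arcs},\\ -1&\text{on lower arcs}.\end{cases}
\end{equation}
A permutation is called \emph{Sturm} if it fixes $1$ and $N$, its arcs do not cross, and its Morse numbers are nonnegative. The Morse numbers then differ by $\pm1$ across each segment, and the last vertex is a sink. By \cite{FuRo,FR99}, these are exactly the permutations $\sigma_f$ of dissipative $f(x,u,u_x)$. The arcs then depict the \emph{shooting meander}, i.e.\ the image of the axis under the time-one map of the equilibrium ODE, and the Morse numbers are the Morse indices.

Dependence on $x$ is essential for that realization result. For $f=f(u)$, the Sturm permutations were characterized by Fiedler, Rocha and Wolfrum \cite{FRW12a}; see also \cite{BF,Ro}. The spatially reversible case $f(u,-p)=f(u,p)$ is treated in \cite{FRW12b}. In both cases the relevant orbits of \eqref{ode} are closed, and $\sigma_f$ is an involution. Under periodic boundary conditions, general $f(u,u_x)$ can be reduced to the reversible case \cite{FRW04,FRW12b}. Under Neumann conditions there is no such reduction, because equilibria may lie on spirals. To our knowledge, the characterization of $\sigma_f$ for general $f(u,u_x)$ has remained open. We solve this problem here.

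The answer is formulated in terms of an abstract Sturm permutation, together with candidates for the spatially constant equilibria.

\begin{defi}\label{frame}
A \emph{frame} is a set $\cK\subseteq\cE$ which contains all sinks, on which $h_0$ and $h_1$ induce the same order, and in which sinks and non-sinks alternate. The non-sinks in $\cK$ are called \emph{centers}. Vertices outside $\cK$ are called \emph{free}.
\end{defi}

In its respective order, each arc or segment lies between a sink and an adjacent center. We call the end towards the center \emph{inner}, and the other end \emph{outer}. A free vertex $v$ is the outer end of exactly one arc and one segment. Denote their inner ends by $v^0$ and $v^1$, respectively. Put $\varepsilon_\iota(v)=+1$ if $v^\iota$ succeeds $v$ in $h_\iota$, and $\varepsilon_\iota(v)=-1$ otherwise.

\begin{defi}\label{ring}
A \emph{ring} is a set $J\subseteq\cE$ which is an interval for both $h_0$ and $h_1$, meets $\cK$, and whose first and last elements in $\cK$ are centers. Let $w_L\le w_R$ be the extreme vertices of $J$ on the axis, and $\bar w_L<\bar w_R$ their neighbors outside $J$. We call $J$
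\begin{itemize}
\item[(a)] \emph{resonant}, if $\{i(w_L),i(w_R)\}=\{2q,2q+1\}$ for some $q\ge1$;
\item[(b)] \emph{rigid}, if no vertex of $J$ is extreme in $J$ for both orders, and no vertex outside $J$ is adjacent to $J$ in both orders;
\item[(c)] a \emph{trap}, if it is resonant and rigid, and the two $h_1$-neighbors of $w_L$ have equal Morse numbers.
\end{itemize}
\end{defi}

\begin{defi}\label{template}
A Sturm permutation $\sigma$ with a frame $\cK$ is an \emph{autonomous template} if the following two conditions hold.
\begin{itemize}
\item[(i)] For every free vertex $v$ and $\iota=0,1$,
\begin{equation}\label{parity}
(-1)^{\min\{i(v),\,i(v^\iota)\}}=\varepsilon_0(v)\,\varepsilon_1(v).
\end{equation}
\item[(ii)] No ring is a trap.
\end{itemize}
\end{defi}

\begin{thm}\label{main}
There exists a dissipative $f=f(u,p)$ with hyperbolic equilibria, Sturm permutation $\sigma_f=\sigma$, and set of constant equilibria $\cK$ if, and only if, $(\sigma,\cK)$ is an autonomous template. The nonlinearity can be chosen $C^\infty$.
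\end{thm}

By \cite{FR96,FR00}, this determines all connection graphs and all global attractors of \eqref{pde}, up to orbit equivalence. Condition (ii) first becomes relevant in dimension four.

\begin{thm}\label{four}
If no Morse number exceeds three, then condition {\rm(ii)} holds automatically. On the other hand, there is a Sturm permutation with $N=19$ and maximal Morse number four which possesses a frame satisfying {\rm(i)}, but is not realized by any $f(u,u_x)$.
\end{thm}

Our strategy resembles the design of Sturm 3-balls by Fiedler and Rocha \cite{FR17}. They describe a template through the $h_0$- and $h_1$-neighbors of its vertices. They split it into two hemispheres, each of which belongs to a class that is already understood, and glue the hemispheres subject to a compatibility condition. We split the phase plane of \eqref{ode}, instead of the attractor. Our hemispheres are the half planes $\pm p>0$, the known class consists of Hamiltonian pendulums, and the compatibility condition is (ii).

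Section~\ref{sec2} derives condition (i) from lap numbers. In section~\ref{sec3} we order the vertices in each half plane. Section~\ref{sec4} proves necessity of (ii). Sufficiency takes three steps. We glue two pendulums in section~\ref{sec5}, assign travel times in section~\ref{sec6}, and construct $f$ in section~\ref{sec7}. Section~\ref{sec8} contains examples and the proof of theorem~\ref{four}.

\section{Lap numbers}\label{sec2}

In this section we prove necessity of condition (i), and then translate it into a rule for arcs. The link between lap numbers \cite{Ma} and Morse indices is classical; see \cite{Ch,BF}. We include the version which we need.

The maximum principle and subquadratic growth bound all equilibria in $C^1$. After the usual cut-off we may therefore assume that $f$ is globally Lipschitz, and bounded for bounded $u$. We identify an equilibrium $v$ with the point $v(1)$ on the axis. If $f(b,0)\ne0$, let $\lambda(b)$ count the zeros of $p$ in $-1\le x<0$, for the solution of \eqref{ode} through $(b,0)$ at $x=0$.

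\begin{lem}\label{lap}
The constant equilibria form a frame which satisfies \eqref{parity}. On each open segment, with inner end $w$,
\begin{equation}\label{lambda}
\lambda\equiv i(w)-1.
\end{equation}
\end{lem}

\begin{proof}
At a zero $e$ of $f(\cdot,0)$ the eigenvalues are $f_u$, and $f_u-f_p^2/4-k^2\pi^2$ for $k\ge1$. Hence $f_u\neq0$, and $e$ is a sink if and only if $f_u<0$. Thus sinks and non-sinks alternate among the constants. By the maximum principle, the extreme constants are the first and last equilibria in both orders. They are sinks.

Let $\Lambda(a)$ count the zeros of $p$ in $0<x\le1$, for the solution through $(a,0)$ at $x=0$. These zeros are simple, so $\Lambda$ is constant between consecutive values $v(0)$, $v\in\cE$. Let $\psi$ solve the linearized ODE at an equilibrium, with $\psi(0)=1$ and $\psi'(0)=0$.

At a constant non-sink $e$, the zeros of $\psi'$ are the multiples of $\pi/\omega$, where $\omega^2=f_u-f_p^2/4$. There are no positive zeros if $\omega^2\le0$. Hence $\Lambda=i(e)-1$ on both sides of $e$.

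Now let $v$ be nonconstant, with $\ell\ge1$ monotone pieces. Then $v_x$ solves the linearized ODE as well. By Sturm separation, $\psi$ has exactly $\ell$ zeros in $(0,1)$. By Sturm oscillation,
\[
i(v)=\ell\ \text{ if }\psi(1)\psi'(1)>0,\qquad i(v)=\ell+1\ \text{ if }\psi(1)\psi'(1)<0.
\]
In particular all sinks are constant, and the constants form a frame. Moreover $\varepsilon_\iota(v)=\sign v_{xx}(\iota)$, so that $\varepsilon_0(v)\varepsilon_1(v)=(-1)^\ell$.

Let $\tau(a)$ be the time of the $\ell$-th zero of $p$. At $a=v(0)$ we have $\tau=1$, and $\tau'=-\psi'(1)/v_{xx}(1)$ has the sign of $-\varepsilon_0(v)\psi(1)\psi'(1)$. Hence $\Lambda$ takes the values $\ell-1$ and $\ell$ on the two sides of $v(0)$. In both cases above, its value on the side away from the center is $i(v)-1$. The same statement for $v^0$ gives the value $i(v^0)-1$ on the other side. Thus $\ell=\min\{i(v),i(v^0)\}$.

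This proves \eqref{parity} for $\iota=0$. The reflection $x\mapsto1-x$ gives \eqref{parity} for $\iota=1$, and \eqref{lambda}.
\end{proof}

From now on, all frames are assumed to satisfy condition (i).

\begin{lem}\label{rule}
Let $v$ be free. Then $v^0$ and $v^1$ lie on the same side of $v$. If the Morse number increases from left to right across the segment $vv^1$, then $v$ is the outer end of its upper arc and the inner end of its lower arc. Otherwise these roles are reversed.

The upper arc of a sink points to the right, and its lower arc to the left.
\end{lem}

\begin{proof}
Condition \eqref{parity} says that $i(v^\iota)-i(v)=(-1)^{i(v)}\varepsilon_0\varepsilon_1$, for both $\iota$. Since $i(h_0(j))\equiv j-1$ modulo $2$, the arc $vv^0$ is upper if and only if $(-1)^{i(v)}\varepsilon_0=1$. Hence \eqref{morse} reads
\[
i(v^0)-i(v)=(-1)^{i(v)}\varepsilon_0\,\sign(v^0-v).
\]
Therefore $\sign(v^0-v)=\varepsilon_1$, and the arc is upper if and only if $i(v^1)-i(v)=\varepsilon_1$. The claim on sinks follows from \eqref{morse} and $i\ge0$.
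\end{proof}

\section{Heights and wells}\label{sec3}

This section is purely combinatorial. In each half plane we construct a partial order, which will describe the nesting of orbits. The two half planes are interchanged by $u\mapsto-u$, i.e.\ by reversal of both boundary orders.

Consider an arc or segment with outer end $v$ and inner end $w$. Its \emph{span} consists of $w$ and all vertices between $v$ and $w$ on the axis. We say that $v$ \emph{owns} this span. The \emph{upper spans} are those of segments and upper arcs. The \emph{lower spans} are those of segments and lower arcs.

By definition~\ref{ring}, any arc or segment which leaves a ring $J$ has its inner end in $J$. Hence $J$ contains all spans owned by its vertices.

A family $\cL$ of rings is \emph{laminar} if any two of its members are nested or disjoint. Given $\cL$, we may count each $J\in\cL$ as an additional upper and lower span, owned by both $\bar w_L$ and $\bar w_R$. Every span is an interval adjacent to its owner. By lemma~\ref{rule}, the owner is the outer end of the segment on that side.

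\begin{lem}\label{acyclic}
For any laminar $\cL$, the relation ``$w$ lies in an upper span owned by $v$'' has no cycles. The same holds for lower spans.
\end{lem}

\begin{proof}
Suppose there is a cycle. Let $v$ be its leftmost vertex, and $w$ the vertex of the cycle whose span contains $v$. Follow the cycle from $v$, and let $y$ be the last vertex before we first reach a vertex $\ge w$. Then $v\le y<w$. Thus $y$ lies in a span of $w$, and $w$ lies in a span of $y$.

Neither span belongs to a segment, because $y$ and $w$ cannot both be outer ends of the segment $yw$. If both spans belong to arcs, then these arcs cross. If one is a ring and the other belongs to an arc, then that arc leaves the ring from its outer end. If both are rings, they are not nested, hence disjoint. Then $y$ and $w$ are adjacent, and again both are outer ends of $yw$. Each case is impossible.
\end{proof}

Let $\prec_+$ and $\prec_-$ be the partial orders generated by upper and lower spans, for $\cL=\emptyset$. An \emph{upper height} is an injective function $H^+:\cE\to\R$ which increases along $\prec_+$. It is \emph{adapted} to $\cL$ if each $J\in\cL$ is lower than $\bar w_L$ and $\bar w_R$. Adapted heights exist by lemma~\ref{acyclic}. \emph{Lower heights} $H^-$ are defined analogously.

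A \emph{well} of $H^\pm$ is a maximal $h_1$-interval in a sublevel set. Any two wells of the same height are nested or disjoint. Let $\kappa^\pm(W)$ count the upper, respectively lower, arcs with exactly one end in $W$.

\begin{lem}\label{well}
Let $W$ be a well of $H^+$ with extreme vertices $w_L\le w_R$, and suppose $h_1(N)\notin W$. Then
\begin{equation}\label{kappa}
\kappa^+(W)=1+i(w_L)-i(w_R).
\end{equation}
If the highest vertex of $W$ is a sink, then $i(w_R)=1$.

The same holds for $H^-$ and $\kappa^-$, with left and right interchanged.
\end{lem}

\begin{proof}
We add the vertices by increasing height. A center forms a well by itself, with $\kappa^+=1$.

A free vertex $v$ extends the well of $v^1$ by one vertex. If $v$ is the outer end of its upper arc, then the inner end lies in that well, and $\kappa^+$ drops by one. Otherwise $\kappa^+$ grows by one. By lemma~\ref{rule}, the right-hand side of \eqref{kappa} changes in the same way.

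Finally let $s\neq h_1(N)$ be a sink. Let $W_1$ and $W_2$ be the wells on its left and right. The neighbors of $s$ have Morse number one. The upper arc of $s$ ends in $W_2$. Hence \eqref{kappa} for $W_2$ gives
\[
1\le\kappa^+(W_2)=2-i(w_R).
\]
The vertex $w_R$ is not a sink, since a sink is higher than its right neighbor. Therefore $i(w_R)=1$ and $\kappa^+(W_2)=1$.

No upper arc joins $W_1$ to $W_2$, because its span would contain the higher vertex $s$. Thus $\kappa^+(W)=\kappa^+(W_1)=i(w_L)$, which is \eqref{kappa}. If $s=h_1(1)$, then $W_1$ is empty and both sides of \eqref{kappa} vanish.
\end{proof}

\begin{lem}\label{resonant}
Let $J$ be a resonant ring.
\begin{itemize}
\item[(a)] The vertices $\bar w_L,\bar w_R$ are free. Any maximal element of $J$, for $\prec_+$ or for $\prec_-$, is free and equals $w_L$ or $w_R$. If it is maximal for both orders, then it is also $h_0$-extreme in $J$.
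\item[(b)] Suppose $J$ is also rigid. Then $w_L,w_R$ are free. If $w_L$ is the outer end of its upper arc, then
\begin{equation}\label{inner}
w_R\prec_+w_L,\qquad w_L\prec_-w_R.
\end{equation}
Otherwise both relations are reversed. If $\bar w_L$ is the outer end of its upper arc, then
\begin{equation}\label{outer}
\bar w_R\prec_+\bar w_L,\qquad \bar w_L\prec_-\bar w_R.
\end{equation}
Otherwise both relations are reversed. The ring is a trap if and only if exactly one of \eqref{inner}, \eqref{outer} holds.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vertices $\bar w_L,\bar w_R$ are outer ends, so they are not centers. They are not sinks, because $i(w_L),i(w_R)\ge2$.

Let $v$ be maximal in $J$, for one of the orders. Choose a height in which $J$ comes first, with $v$ as its highest vertex. By lemma~\ref{well}, $v$ is not a sink. Since $|J|\ge2$, it is not a center. So $v$ is free, and its outer $h_1$-neighbor is not in $J$.

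Also, $v$ is the inner end of one of its arcs. If $v$ is maximal for both orders, that arc must leave $J$.

(b) By (a) and rigidity, one of $w_L,w_R$ is the greatest element of $J$ for $\prec_+$, and the other one for $\prec_-$. By rigidity, both arcs of $w_L$ stay in $J$. If $w_L$ is the inner end of its lower arc, it is therefore not greatest for $\prec_-$. This gives \eqref{inner}. The other case is analogous.

The arc owned by $\bar w_L$ points to the right. By rigidity it does not end in $J$, so its span contains $\bar w_R$. Likewise the arc owned by $\bar w_R$ spans $\bar w_L$. By lemma~\ref{acyclic} these two arcs lie in different half planes. This gives \eqref{outer} or its reverse.

The last claim follows from lemma~\ref{rule}, applied to $\bar w_L$ and $w_L$.
\end{proof}

\section{Traps and closed orbits}\label{sec4}

We return to a given nonlinearity $f$. We show that the orders $\prec_\pm$ describe the nesting of orbits of \eqref{ode}. A trap then forces a closed orbit with contradictory lap numbers.

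In $p>0$, orbits are graphs over open intervals, and $p\to0$ at each finite endpoint. For a free vertex $v$, let $O(v)$ be the interval below the graph which starts or ends at $(v,0)$. For a sink, i.e.\ a saddle of \eqref{ode}, let $O(v)$ be the union of the two intervals below its upper separatrices. Graphs cannot cross. Hence, if neither $v$ nor $w$ is a center,
\begin{equation}\label{nest}
w\in O(v)\quad\Longrightarrow\quad O(w)\subseteq O(v).
\end{equation}

\begin{lem}\label{shadow}
Any upper span owned by $v$ lies in $O(v)$, except possibly for a center on the boundary of $O(v)$. In particular, $w\prec_+v$ implies $w\in O(v)$, unless $w$ is a center.
\end{lem}

\begin{proof}
For segments the claim is clear. Indeed $f(\cdot,0)$ has a fixed sign between $v$ and the next center, so the graph cannot return to the axis there.

Consider an upper arc $\alpha$ of the shooting meander, with outer end $v$ and inner end $w$. Let $\Omega$ be the region between $\alpha$ and the axis. Orient $\alpha$ from $v$ to $w$. Its preimage under the time-one map is an interval of the axis, oriented towards a center. The flow crosses that interval transversely, from right to left. The same therefore holds for $\alpha$, including its free ends.

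Suppose $w<v$. Then $v$ is free, and the flow enters $\Omega$ across $\alpha$. The graph of $v$ ends at $v$, so its last part lies outside $\Omega$. As orbits cannot leave $\Omega$ across $\alpha$, the whole graph avoids $\overline\Omega$. It therefore cannot begin between $w$ and $v$. It cannot begin at a free $w$ either, because it would then enter $\Omega$.

For free $v<w$ the same argument applies in reversed time.

If $v$ is a sink, the tangent of $\alpha$ at $v$ is the image of $(1,0)$ under the linearized flow. This direction lies strictly between the axis and the unstable eigendirection. So the unstable separatrix begins outside $\Omega$, and we conclude as before.

The second claim follows from \eqref{nest}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}: necessity]
In view of lemma~\ref{lap}, it remains to exclude traps. Suppose $J$ is a trap. Put
\[
I_L=[\bar w_L,w_L],\qquad I_R=[w_R,\bar w_R].
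\]
On these intervals $\lambda\ge1$. The backward orbit of $(b,0)$ therefore returns to the axis, at a first point $Sb$. The map $S$ is continuous and injective on each interval. It follows upper graphs on $I_R$, and lower graphs on $I_L$.

We use lemma~\ref{shadow}, its lower analogue, and \eqref{nest}. Relation \eqref{inner} implies $Sw_R>w_L$ and $Sw_L<w_R$. Its reverse implies the opposite strict inequalities. Likewise, \eqref{outer} implies $S\bar w_R>\bar w_L$ and $S\bar w_L<\bar w_R$, and its reverse implies the opposite.

By lemma~\ref{resonant}, exactly one of \eqref{inner}, \eqref{outer} holds. In the first case, the interior of the $S$-image of each interval contains the other interval. In the second case, $S$ maps each interval into the interior of the other. Either way, there is a closed orbit through the interiors of $I_L$ and $I_R$. Let $P$ be its period.

By \eqref{lambda} and resonance, $\lambda$ takes the values $2q$ and $2q-1$ at its two points on the axis. The first value implies $qP\le1$, and the second implies $qP>1$. This contradiction proves necessity.
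\end{proof}

\section{Gluing two pendulums}\label{sec5}

For the next three sections we fix an autonomous template. We first design the orbits, without regard to their speed. They will be the level curves of $p^2/2+H^+(u)$ for $p>0$, and of $p^2/2+H^-(u)$ for $p<0$.

Place the vertices on $\R$ in the order $h_1$. We call smooth functions $H^\pm:\R\to\R$ \emph{potentials} if the following holds.
\begin{itemize}
\item Their restrictions to $\cE$ are an upper and a lower height.
\item Their critical points are the vertices in $\cK$. The sinks are nondegenerate maxima, and $(H^\pm)'=-u$ for large $|u|$.
\item For each center $e$ we have $(H^\pm)'=u-e$ on a small closed interval with midpoint $e$, the \emph{core} of $e$. On the core, $H^\pm$ is lower than at both neighbors of $e$.
\end{itemize}
Any pair of heights extends to potentials.

We now \emph{define} $\lambda$ by \eqref{lambda} on open segments, and as zero beyond the extreme vertices. At a vertex we take the larger of the two adjacent values. At a free vertex, these two values differ by one. The set $B=\{\lambda\ge1\}$ is compact and contains no sink.

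If $b$ lies between a center and the next sink on its right, let $Sb$ be the nearest point to the left of $b$ with the same value of $H^+$. If $b$ lies between a center and the next sink on its left, let $Sb$ be the nearest point to the right with the same value of $H^-$. Put $Se=e$ at centers. This is the backward return map of the glued system.

\begin{lem}\label{return}
The map $S$ is defined, smooth and injective on a neighborhood of $B$ and of the cores. For $b\in B$,
\begin{equation}\label{fifo}
\lambda(Sb)\ge\lambda(b)-1,\qquad\text{and}\qquad \lambda(Sb)\ge\lambda(b)\ \text{ if $Sb$ is a free vertex}.
\end{equation}
Any $S$-orbit which remains in $B$ converges to an orbit of period at most two.
\end{lem}

\begin{proof}
On cores, $S$ is the reflection. By symmetry, let $b\in B$ lie in an open segment to the right of its center. Consider the component of $\{H^+<H^+(b)\}$ immediately to the left of $b$. Its vertices form a well $W$ with $i(w_R)=\lambda(b)+1\ge2$. By lemma~\ref{well}, the component neither contains $h_1(1)$ nor ends at a sink. Hence $Sb$ exists and is a regular point of $H^+$.

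If $Sb$ is not a vertex, then $\lambda(Sb)=i(w_L)-1$, and \eqref{fifo} follows from $\kappa^+(W)\ge0$. If $Sb$ is a free vertex, the inequality holds on both adjacent segments. The larger of their two values is then at least $\lambda(b)$.

If $b$ itself is a free vertex, approach it from the side with the larger value of $\lambda$. Since heights are injective, $Sb$ exists and is not a vertex. Smoothness and injectivity of $S$ are now clear.

Along an orbit, the intervals between $S^nb$ and $S^{n+1}b$ are successively nested. Level curves in one half plane do not cross. Therefore, once these intervals shrink, they keep shrinking. So they are eventually monotone, which proves convergence.
\end{proof}

The next proposition is the only place where sufficiency uses condition (ii).

\begin{prop}\label{glue}
The positions of the vertices and the potentials can be chosen such that $B$ contains only finitely many periodic orbits of $S$ outside the cores. These are hyperbolic and contain no vertex. On none of them does $\lambda$ take the pair of values $\{2q-1,2q\}$.
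\end{prop}

\begin{proof}
Let $\cL$ be a maximal laminar family of rings, and choose potentials adapted to $\cL$. Then each member of $\cL$ is a well of both $H^+$ and $H^-$. A small perturbation of $H^+$ on the open segments ensures that no free vertex is periodic.

\emph{Step 1: classes of periodic orbits.}
Let $\{a,b\}\subset B$ be a periodic orbit with $a<b$. The vertices between $a$ and $b$ form a well $J$ of both heights. By lemma~\ref{well}, $\kappa^+(J)+\kappa^-(J)=2$. Hence $J$ is also an $h_0$-interval, and therefore a ring. Being a well, it is laminar with $\cL$. By maximality, $J\in\cL$.

For $J\in\cL$ with $i(w_L),i(w_R)\ge2$, consider the curves
\[
\Gamma_J^\pm=\{(a,b)\in(\bar w_L,w_L)\times(w_R,\bar w_R):\ H^\pm(a)=H^\pm(b)\}.
\]
By lemma~\ref{well}, the highest vertex of $J$ is $w_L$ or $w_R$. Each curve is monotone. It starts on the side of the rectangle given by that highest vertex, and ends on the side given by the lower of $\bar w_L,\bar w_R$. The periodic orbits which enclose exactly $J$ are the points of $\Gamma_J^+\cap\Gamma_J^-$.

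We may replace $\Gamma_J^+$ by any smooth monotone curve which agrees with it near its ends. To do so, we redefine $H^+$ on its projection to $(\bar w_L,w_L)$. These projections are disjoint for different rings.

The endpoints of $\Gamma^+_J$ and $\Gamma_J^-$ differ, except when $J$ is a single center and the curves coincide over the core. We can therefore arrange for finitely many transverse intersections outside the cores. It remains to remove all intersections for resonant $J$.

\emph{Step 2: rigid resonant rings.}
Such a ring is not a trap. By lemma~\ref{resonant}(b), the relations \eqref{inner}, \eqref{outer} either both hold or are both reversed. Thus one curve cuts off the corner $(w_L,\bar w_R)$ of the rectangle, and the other cuts off the opposite corner. We can choose them disjoint.

\emph{Step 3: nonrigid resonant rings.}
We claim that at least one of the following holds:
\begin{itemize}
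\item[($\alpha$)] the highest vertex of $J$ is the same for $H^+$ and $H^-$;
\item[($\beta$)] the lower of $\bar w_L,\bar w_R$ is the same for $H^+$ and $H^-$.
\end{itemize}

First suppose $w\in J$ is extreme in both orders, and ($\alpha$) fails. By lemma~\ref{resonant}(a), each of $w_L,w_R$ is then free, and highest in $J$ for one of the heights. So no smaller member of $\cL$ contains $w$. Hence the ring $J\setminus\{w\}$ is laminar with $\cL$, and belongs to $\cL$. By adaptedness $w$ is highest in $J$ for both heights, a contradiction.

Next suppose $\bar w$ is adjacent to $J$ in both orders, and ($\beta$) fails. By adaptedness, every larger member of $\cL$ then contains both $\bar w_L$ and $\bar w_R$. A ring disjoint from $J$ cannot contain $\bar w$, because $\bar w$ is the outer end of the segment towards $J$. Hence the ring $J\cup\{\bar w\}$ belongs to $\cL$. This implies ($\beta$), again a contradiction. The claim is proved.

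We now keep the functions $H^\pm$ fixed, and move one vertex. In case ($\alpha$), we move the highest vertex $w$ away from $J$, just past the last intersection of $\Gamma_J^\pm$. It stays lower than $\bar w_L$ and $\bar w_R$, and hence lower than any owner of a span containing $w$.

In case ($\beta$), we move the lower neighbor $\bar w$ towards $J$, just past the first intersection. Its spans cannot contain the other, higher, neighbor. So they lie in $J$, and remain lower than $\bar w$.

For a generic new position, the heights thus remain injective and adapted, and the moved vertex is not periodic. The orbits which enclosed $J$ now enclose $J\setminus\{w\}$ or $J\cup\{\bar w\}$. No other periodic orbit is affected. The new ring is not resonant, because its extreme vertices have Morse numbers of equal parity.

Treating the resonant rings one at a time proves the proposition.
\end{proof}

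\section{Travel times}\label{sec6}

Fix potentials as in proposition~\ref{glue}. We now prescribe the duration $T(b)$ of the half turn which ends at $b$, such that $\lambda$ becomes the actual lap number. Along a single orbit, this resembles the representation of semiorders by unit intervals \cite{SS}. In addition, we need smooth dependence on the orbit.

For a smooth positive function $T$, put
\[
t_k(b)=\sum_{0\le j<k}T(S^jb).
\]
By \eqref{fifo}, this is defined for $k\le\lambda(b)+1$. We call $T$ \emph{admissible at} $b$ if, with $k=\lambda(b)$, the following holds.
\begin{itemize}
\item[(T1)] If $b$ is not a free vertex, then $t_k(b)<1<t_{k+1}(b)$.
\item[(T2)] If $b$ is a free vertex, then $t_k(b)=1$ and $t_k'(b)\ne0$, and $t_k$ decreases towards the adjacent segment on which $\lambda=k$.
\end{itemize}
Admissibility at $b$ implies admissibility near $b$.

\begin{prop}\label{times}
There exists a smooth $T:\R\to(0,\infty)$ which is admissible everywhere, and equals $1/(i(e)-\frac12)$ on the core of each center $e$.
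\end{prop}

\begin{proof}
\emph{Step 1: periodic orbits.}
Let $Z$ consist of the cores and the periodic orbits in $B$. Near $Z$ there is a locally constant admissible function $T_c$. Indeed, if $\lambda\equiv k$ on a core or orbit, take $T_c=1/(k+\frac12)$.

Otherwise the two values of $\lambda$ on the orbit are $2q$ and $2q+1$, by \eqref{fifo} and proposition~\ref{glue}. Put $P=1/(q+\frac12)$. Take $T_c=P/4$ where $\lambda=2q+1$, and $T_c=3P/4$ where $\lambda=2q$. Then (T1) follows from $(q+\frac14)P<1<(q+\frac34)P$.

\emph{Step 2: extension.}
Let $A\subseteq A'$ be closed sets with $S(A'\cap B)\subseteq A$. Suppose $T$ is defined and admissible near $A$. We claim that $T$ extends admissibly to a neighborhood of $A'$, without change on a smaller neighborhood of $A$.

Let $b\in A'\setminus A$ and $k=\lambda(b)$. If $k=0$, we only need $T(b)>1$. If $k\geq1$, then \eqref{fifo} and admissibility at $Sb$ imply $t_{k-1}(Sb)<1$. Condition (T1) asks for $T(b)$ in the nonempty open interval
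\[
\max\{0,\,1-t_k(Sb)\}<T(b)<1-t_{k-1}(Sb).
\]
Condition (T2) asks for the positive value $T(b)=1-t_{k-1}(Sb)$, and for a strict inequality on $T'(b)$.

These conditions can be met near each $b$. They are convex in $T$, for the given values near $A$. A partition of unity proves the claim.

\emph{Step 3: away from repellers.}
Each periodic orbit or core in $B$ either attracts or repels nearby points under $S$. Let $Z_r$ be the union of the repelling ones. Choose small disjoint open neighborhoods $V$ of $Z\setminus Z_r$ and $V_r$ of $Z_r$, such that
\[
S(\overline V\cap B)\subseteq V,\qquad S(B\setminus V_r)\cap V_r=\emptyset.
\]
Put $A^0=\R\setminus V_r$ and $A^{j+1}=S((A^j\cap B)\setminus V)$.

By lemma~\ref{return}, every orbit from $A^0$ leaves the compact set $B\setminus V$. Hence $A^j$ is empty for large $j$. Start with $T_c$ near $\overline V$, and apply step 2 to the sets $\overline V\cup\bigcup_{j\ge n}A^j$, for decreasing $n$. This defines an admissible function near $A^0$.

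Then continue over successive $S$-preimages in $V_r$. We obtain an admissible function $\tilde T$ on $\R\setminus Z_r$.

\emph{Step 4: near repellers.}
Let $m=\max\lambda$. On $V_r\setminus Z_r$ choose a smooth function $n$ with $n\circ S=n-1$, and $n\to\infty$ at $Z_r$. Adding a constant, we may assume that $\{n\ge-m\}$ stays away from $\partial V_r$.

Given $\eta>0$, choose a smooth nondecreasing function $\beta$, with $\beta(n)=0$ for $n\le0$ and $\beta(n)=1$ for large $n$, such that
\[
\beta(m+1)\le\eta,\qquad \beta(n)-\beta(n-m)\le\eta\,\beta(n)\quad\text{for }n\ge m+1.
\]
Slow exponential growth on $n\ge1$ achieves this. Define
\[
T=(1-\beta(n))\,\tilde T+\beta(n)\,T_c .
\]
This function is smooth across $Z_r$. Admissibility only needs to be checked where $n\ge0$. There $0<\tilde T,T_c<1$, because $\lambda\ge1$ on $V_r$.

On the compact set $0\le n\le m+1$, the function $\tilde T$ satisfies (T1) with a positive margin. It differs from $T$ by at most $\eta$.

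Now let $n=n(b)\ge m+1$, and let $\mu>0$ be the margin of $T_c$ in (T1). Form the convex combination of the sums for $\tilde T$ and $T_c$, with the fixed weight $\beta(n)$. It satisfies (T1) with margin at least $\mu\beta(n)$. The corresponding sums for $T$ differ from it by at most $(m+1)\eta\beta(n)$.

For small $\eta$, the function $T$ is therefore admissible everywhere.
\end{proof}

\section{Design of the nonlinearity}\label{sec7}

We realize $S$ and $T$ by making both pendulums fast, and then delaying their orbits in a thin strip around the axis. At the end we recover the boundary order $h_0$.

\begin{proof}[Proof of theorem \ref{main}: sufficiency]
\emph{Step 1: fast pendulums.}
Let $U$ be a small compact neighborhood of $B$ and of the cores. For a large constant $K$, put $g^\pm=K(H^\pm)'$.

On the middle half of the core of each center $e$, we modify both functions in the same way. Let $\omega=\pi(i(e)-\frac12)$. We keep $g^\pm$ odd about $e$, and require
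\[
g^\pm(u)/(u-e)\ge\omega^2,\qquad\text{with equality near }e.
\]
By symmetry, this does not change the return map $S$ of the system $u'=p$, $p'=-g^\pm(u)$ in $\pm p>0$.

Let $T_0(b)$ be the duration of its half turn which ends at $b\in U$. On the core, Sturm comparison gives $T_0\le\pi/\omega=T$, with equality near $e$. On the rest of $U$ we have $T_0=O(K^{-1/2})$. Fix $K$ so large that the \emph{delay}
\[
D=T-T_0
\]
is nonnegative on $U$, and exceeds one on $\partial U$. This is possible because $T>1$ outside $B$.

Extend $D$ to a smooth nonnegative function, supported between the extreme sinks and vanishing near $\cK$. Between the extreme sinks, we require $D>1$ outside $U$, except in small neighborhoods of the sinks.

\emph{Step 2: the strip.}
Choose a smooth monotone function $\theta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Choose a smooth $\chi\ge0$, supported in $(0,1)$, with integral one. Let $s(u)$ be the common sign of $g^\pm(u)$. For small $\delta>0$ define
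\begin{equation}\label{f}
g=g^-+\theta(p/\delta)\,(g^+-g^-),\qquad
f=\frac{g}{1+D(u)\,|g|\,\delta^{-1}\chi(s(u)p/\delta)}\,.
\end{equation}
Since $D$ vanishes near $\cK$, the function $f$ is smooth. It is dissipative, and its constant equilibria are the vertices in $\cK$. At sinks $f_u<0$. Near a center $f=\omega^2(u-e)$. So all constants are hyperbolic, with the prescribed Morse indices.

For $|p|\le\delta$ and $u$ away from $\cK$, we use $p$ as the independent variable:
\[
\frac{dx}{dp}=-\frac1g-s\,D(u)\,\delta^{-1}\chi(sp/\delta),\qquad \frac{du}{dp}=p\,\frac{dx}{dp}\,.
\]
A passage through the strip at $u=b$ therefore changes $u$ by $O(\delta)$. It takes the time $D(b)+O(\delta)$ before the orbit reaches the axis, and the time $O(\delta)$ afterwards. These estimates hold in $C^1$ with respect to $b$.

Outside the strip we have the two pendulums. Near centers, $f$ does not depend on $\delta$. Consequently the backward return map $S_\delta$ and return time $T_\delta$ of \eqref{f} satisfy
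\begin{equation}\label{conv}
(S_\delta,T_\delta)\longrightarrow(S,\,T_0+D)=(S,T)\qquad\text{in }C^1(U),\ \text{ as }\delta\to0.
\end{equation}

At nonconstant points outside $U$ we have $1<T_\delta\le\infty$. Away from the sinks, and between the extreme ones, this follows from $D>1$. Near a sink $v$, the difference $y=u-v$ satisfies $y''=c(x)y$, as long as $u$ stays between the adjacent centers. Here $c\geq0$ is bounded independently of $\delta$ and $D$. For a small enough neighborhood in step 1, this persists for unit time, and $p$ cannot vanish again. Beyond the extreme sinks, the same sign argument excludes any return.

\emph{Step 3: equilibria.}
A nonconstant equilibrium ends at $b$ if and only if the first $k$ backward return times from $b$ add up to one, for some $k\ge1$. Outside small neighborhoods of the free vertices, the strict inequalities (T1) persist for small $\delta$, by step 2. So there are no nonconstant equilibria there, and the lap number equals $\lambda$.

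Near each free vertex, (T2) and \eqref{conv} give exactly one equilibrium. The total return time has nonzero derivative there. Hence the shooting curve is transverse to the axis, and the equilibrium is hyperbolic.

We may thus identify the equilibria of $f$ with $\cE$, preserving $h_1$, the frame, and the values of $\lambda$ on segments. Every non-sink is the inner end of a segment. By \eqref{lambda}, all Morse indices are therefore the prescribed ones.

\emph{Step 4: the order $h_0$.}
We compare the upper arcs of $f$ with those of the template. By lemmas~\ref{lap} and~\ref{rule}, both systems of arcs have the same outer ends, and the arcs point in the same directions. In the template, each span is lower than its owner, for $H^+$.

The same holds for the arcs of $f$, if $\delta$ is small. To see this, take the upper pendulum orbit which passes slightly above a vertex $v$. It only covers vertices of height at most $H^+(v)$. At each end, it either meets the axis transversely at a point which is not a vertex, or passes beyond an extreme sink. By step 2, a nearby orbit of $f$ covers the same vertices. That orbit encloses $O(v)$, and lemma~\ref{shadow} applies.

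These properties determine a noncrossing system of upper arcs uniquely, by induction on the height of the outer end $v$. Indeed, start from $v$ in the prescribed direction. The inner end is the first vertex which does not belong to an upper arc with lower outer end.

So the upper arcs of $f$ and of the template coincide. The same argument with $H^-$ identifies the lower arcs. Hence $h_0$ is the prescribed order, and $\sigma_f=\sigma$. This proves the theorem.
\end{proof}

\section{Examples}\label{sec8}

We begin with the proof of theorem~\ref{four}, and then illustrate condition (i). Vertices are labeled such that $h_1=\mathrm{id}$, except in the last example.

\begin{proof}[Proof of theorem \ref{four}]
In a rigid ring, both arcs of $w_L$ and of $w_R$ stay in the ring. If $i(w_L)=2q+1$, the upper arc of $w_L$ therefore points to the right. By \eqref{morse} it ends at a vertex with Morse number $2q+2\ge4$. If $i(w_R)=2q+1$, the lower arc of $w_R$ does the same. This proves the first claim.

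For the second claim, let
\[
h_0=(1,18,3,14,13,4,17,16,\ \mathbf{9,8,5,12,11,6,7,10},\ 15,2,19).
\]
The arcs do not cross. By \eqref{morse}, the Morse numbers of the vertices $1,\dots,19$ are
\[
0,1,2,3,\ \mathbf{2,3,2,1,2,3,4,3},\ 4,3,2,1,2,1,0 .
\]
A frame consists of the two sinks and one center $e$. Direct inspection shows that $e=6$ satisfies \eqref{parity}.

Conversely, suppose \eqref{parity} holds. By lemma~\ref{rule}, the vertex $v^0$ lies on the same side of $v$ as $e$, for each free $v$. If $e$ precedes $6$ in $h_0$, then $v=6$ and $v=7$ give $6<e<7$, which is impossible. If $e$ follows $6$ in $h_0$, then $v=3$ and $v=8$ give $3<e<8$, and hence $e=7$.

For $e=6$ and $e=7$ alike, the boldface set $J=\{5,\dots,12\}$ is a ring. It is resonant, since $i(5)=2$ and $i(12)=3$. Its extreme vertices are $5,12$ for $h_1$, and $9,10$ for $h_0$. Its neighbors are $4,13$ for $h_1$, and $16,15$ for $h_0$. So $J$ is rigid. Finally $i(4)=i(6)=3$, and $J$ is a trap. By theorem~\ref{main}, no $f(u,u_x)$ realizes this permutation.
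\end{proof}

Our class is strictly larger than the reversible one. The order
\[
h_0=(1,4,5,6,3,2,7)
\]
has Morse numbers $0,1,2,1,0,1,0$ along the axis. The frame $\cK=\{1,4,5,6,7\}$ satisfies \eqref{parity}. Indeed, both free vertices $2,3$ have $\varepsilon_0\varepsilon_1=-1$, and both minima in \eqref{parity} equal one. By theorems~\ref{main} and~\ref{four}, the permutation is realized by some $f(u,u_x)$. It is not an involution, so $f$ cannot be even in $u_x$.

For the Sturm 3-balls of \cite{FR17}, theorem~\ref{four} reduces realizability without $x$-dependence to the existence of a frame satisfying \eqref{parity}. The solid octahedron displayed in the introduction of that paper has no frame at all. In the labels used there, its sinks appear in the order $1,4,6,5,3,2$ at $x=0$, but in the order $1,4,6,3,5,2$ at $x=1$. That permutation therefore requires explicit dependence on $x$.

\end{document}
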